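# A local proof that the Fargues–Scholze and Gan–Takeda correspondences agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, over every $p$-adic field, the Fargues–Scholze parameters for $\mathrm{GSp}_4$ and its inner form are the semisimplified Gan–Takeda and Gan–Tantono parameters. Earlier proofs compute Galois representations in the cohomology of Shimura varieties. We instead read off the Fargues–Scholze parameter from the irreducibility of a parabolically induced representation of a larger spin group.

## 1. Introduction

Let $F/\mathbb Q_p$ be a finite extension with Weil group $W$, and let $D/F$ be the quaternion division algebra. Fix $\ell\ne p$ and identify $\Lambda=\overline{\mathbb Q}_\ell$ with $\mathbb C$. Fargues and Scholze [FS] attach a semisimple parameter $\varphi_\pi^{\rm FS}$ to every irreducible smooth representation $\pi$ of a reductive group over $F$. For a parameter $\varphi$ on $W\times \mathrm{SL}_2$, put $\varphi^{\rm ss}(w)=\varphi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$.

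**Theorem A.** *Let $\pi$ be an irreducible smooth representation of $\mathrm{GSp}_4(F)$ or $\mathrm{GU}_2(D)$, with Gan–Takeda [GT] or Gan–Tantono [GTa] parameter $\varphi_\pi$. Then $\varphi^{\rm FS}_\pi=\varphi_\pi^{\rm ss}$.*

### Previous results

Hamann [Ham, Theorem 1.1] proved this for non-supercuspidal parameters, and for supercuspidal parameters when $F/\mathbb Q_p$ is unramified and $p>2$. The supercuspidal case is the hard one. His proof uses basic uniformization of abelian type Shimura varieties, globalization, comparisons of trace formulas, and Galois representations with local-global compatibility. The method was extended to unitary and orthogonal groups in [BMHN, Pen].

Daniels, van Hoften, Kim and Zhang [DvHKZ, Theorem II] proved Theorem A for all $F$. They replace uniformization by Igusa stacks of abelian type. They still globalize $\pi$ and use the Galois action on the cohomology of a Shimura variety.

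### What is new

The statement of Theorem A is therefore known. Our contribution is a proof in which the whole global argument is replaced by the following local theorem.

Let $G=\mathrm{GSpin}(Q)$, where $Q$ is a quadratic space over $F$ of dimension $2m+1\geq3$. Its dual group is $\mathrm{GSp}_{2m}$. Both groups in Theorem A have this form, with $m=2$. Adding $n$ hyperbolic planes to $Q$ gives a spin similitude group $H$ with a parabolic subgroup $P$ whose Levi factor is $M=\mathrm{GL}_n\times G$. Write $\tau\rtimes\pi$ for the normalized induction of $\tau\boxtimes\pi$ to $H(F)$. Call a representation of $W$ *$\omega$-symplectic* if it has a nondegenerate alternating form with similitude character $\omega$.

**Theorem B.** *Let $\pi$ be an irreducible supercuspidal representation of $G(F)$ whose central character $\omega$ has finite order. Let $\rho$ be an irreducible $\omega$-symplectic representation of $W$ of dimension $n$, and let $\tau$ be the corresponding supercuspidal representation of $\mathrm{GL}_n(F)$. If $\tau\rtimes\pi$ is irreducible, then $\mathrm{std}\circ\varphi_\pi^{\rm FS}$ contains $\rho|\cdot|^s$ for some $s\in\mathbb R$.*

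The Plancherel formula in the main theorems of [GT] and [GTa] supplies exactly this irreducibility. The supercuspidal case of Theorem A then follows in a few lines, for both groups and all $F$.

Here is the idea behind Theorem B. If its conclusion fails, then $\rho$ occurs exactly twice in the Fargues–Scholze parameter of $\tau\rtimes\pi$. The centralizer of that parameter has a factor $\mathrm O_2$, and the Langlands–Arthur description of $R$-groups predicts that $\tau\rtimes\pi$ is reducible. We prove this prediction. The geometric ingredient is the decomposition of a quadric into three $P$-orbits. The algebraic ingredient is that $\mathfrak{so}_2$ is spanned by an invertible matrix.

Theorem B uses the general theory of [FS], including the case of $\mathrm{GL}_n$, and foundational facts about sheaves and smooth representations. For non-supercuspidal parameters we follow Hamann in using [HKW] and the character identities of [CG]. Some of these cited results have global proofs, but no further global argument is needed.

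## 2. What we use from Fargues–Scholze

All our reductive groups are inner forms of split groups. For such a group $\mathsf G$, write $\mathcal D(\mathsf G)=D_{\rm lis}(\mathrm{Bun}_{\mathsf G},\Lambda)$. Let $j_{\mathsf G}:[*/\mathsf G(F)]\to\mathrm{Bun}_{\mathsf G}$ be the open stratum of the trivial bundle. Let $\mathrm{Par}_{\mathsf G}=[Z^1(W,\hat{\mathsf G})/\hat{\mathsf G}]$, and let $\mathcal Z_{\mathsf G}$ be its ring of functions. Put $\langle k\rangle=[k](k/2)$.

**(F1)** [FS, §IX.2] A representation $V$ of $\hat{\mathsf G}$ gives a Hecke operator $T_V$ with an action of $W$, and $T_VT_{V'}=T_{V\otimes V'}$. These operators are defined integrally and preserve limits, colimits and ULA objects. For minuscule $V$ and torsion coefficients,
$$T_VY=h_!h'^*Y\langle d\rangle .$$
Here $h'$ and $h$ map the corresponding stack of modifications to $\mathrm{Bun}_{\mathsf G}$ and $\mathrm{Bun}_{\mathsf G}\times \mathrm{Div}^1$, and $d$ is the relative dimension of $h$. The $W$-action comes from $\mathrm{Div}^1$.

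**(F2)** [FS, Corollary X.1.3] The category $\mathrm{Perf}(\mathrm{Par}_{\mathsf G})$ acts on the compact objects of $\mathcal D(\mathsf G)$, and hence on all objects. The vector bundle attached to $V$, with its tautological $W$-action, acts as $T_V$. In particular, $\mathcal Z_{\mathsf G}$ acts on every object, commuting with morphisms and Hecke operators. For irreducible $\pi$, it acts on $j_{\mathsf G!}\pi$ by evaluation at $\varphi^{\rm FS}_\pi$.

**(F3)** [FS, Theorem I.9.6] The map $\pi\mapsto\varphi_\pi^{\rm FS}$ is compatible with twists, central characters, products, Weil restriction and parabolic induction. For $\mathrm{GL}_n$ it is the semisimplified local Langlands correspondence.

We record a formal consequence.

**Lemma 1.** *Let $\mathfrak m\subset\mathcal Z_{\mathsf G}$ be the maximal ideal of a semisimple parameter $\varphi$. Suppose $\mathfrak m^\nu$ kills $B\in\mathcal D(\mathsf G)$, and let $\operatorname{Spec}R\subset Z^1(W,\hat{\mathsf G})$ be cut out by $\mathfrak m^\nu$.*

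1. *Equivariant $R$-linear maps $V\otimes R\to V'\otimes R$ induce maps $T_VB\to T_{V'}B$, compatibly with composition and with applying further Hecke operators.*
2. *The image $\mathcal A$ of $\Lambda[W]$ in $\operatorname{End}_R(V\otimes R)$ is finite-dimensional. Its simple modules are the constituents of $V\circ\varphi$, and $W$ acts on $T_VB$ through $\mathcal A$.*

*Proof.* The connected component of $Z^1$ containing $\varphi$ is an affine scheme $\operatorname{Spec}R_0$ of finite type. Equivariant maps over $R_0$ act by (F2). Since $\hat{\mathsf G}$ is reductive, they form a finite $R_0^{\hat{\mathsf G}}$-module, whose quotient by $\mathfrak m^\nu$ is the space of equivariant maps over $R$. This proves (1) and shows that $\mathcal A$ is finite-dimensional and acts on $T_VB$.

Every closed point of $\operatorname{Spec}R$ has semisimplification $\varphi$ [FS, §VIII.3]. An element of $\mathcal A$ that kills $V\circ\varphi$ is therefore nilpotent at every closed point, and hence nilpotent. So the annihilator of the semisimple module $V\circ\varphi$ is the radical of $\mathcal A$. ∎

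## 3. Constant terms

Let $H\supset P\to M$ be as in the introduction, and write $j=j_H$. From now on, $V$ is the standard representation of $\hat H=\mathrm{GSp}_{2n+2m}$. On $\hat M=\mathrm{GL}_n\times\mathrm{GSp}_{2m}$ it decomposes as
$$V=V_1\oplus V_0\oplus V_{-1},\qquad V_1=\mathrm{std}_n,\quad V_0=\mathrm{std}_{2m},\quad V_{-1}=V_1^\vee\otimes\mathrm{sim}.$$

An $H$-bundle on the Fargues–Fontaine curve gives an orthogonal bundle $\mathcal E$. A reduction to $P$ is an isotropic subbundle $\mathcal F\subset\mathcal E$ of rank $n$. We call $\deg\mathcal F$ the *degree* of the associated $M$-bundle. The two parabolics with Levi factor $M$ give opposite degree functions. We choose $P$ so that $T_{V_i}$ raises the degree by $i$.

Consider the maps $\mathrm{Bun}_H\xleftarrow{\mathfrak p}\mathrm{Bun}_P\xrightarrow{\mathfrak q}\mathrm{Bun}_M$. Put $\mathrm{CT}=\mathfrak q_!\mathfrak p^*$, and let $\mathrm{CT}_k$ be its part on bundles of degree $k$. We first use torsion coefficients, for which $\mathfrak q_!$ is defined in [GHW].

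Filtrations like the following are familiar in geometric Langlands theory; compare [BG, HI, HHS]. We prove the case we need.

**Lemma 2.** *Put $c=n+2m$. The object $\mathrm{CT}_k(T_VY)$ has a three-step filtration, $W$-equivariant and natural in $Y$. Its graded pieces, starting with the subobject, are*
$$T_{V_1}\mathrm{CT}_{k-1}(Y)\langle c\rangle,\qquad T_{V_0}\mathrm{CT}_k(Y),\qquad T_{V_{-1}}\mathrm{CT}_{k+1}(Y)\langle -c\rangle .$$
*The same holds for $V^\vee$, with $V_{-i}^\vee$ in place of $V_i$.*

*Proof.* Let $x\in\mathrm{Div}^1$ have local equation $\xi$. The modifications $\mathcal E'$ of $\mathcal E$ at $x$ that define $T_V$ are parametrized by the quadric of isotropic lines $L\subset\mathcal E|_x$. This quadric has dimension $d=2n+2m-1$. To obtain $\mathcal E'$, choose a hyperbolic pair $u,v$ in the completion of $\mathcal E$ at $x$, with $u$ spanning $L$ modulo $\xi$, and replace it by $\xi^{-1}u,\xi v$.

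Let $Z$ be the stack classifying a $P$-bundle together with $x$ and $L$. By base change,
$$\mathrm{CT}(T_VY)=g_!g'^*Y\langle d\rangle,$$
where $g:Z\to\mathrm{Bun}_M\times\mathrm{Div}^1$ is the projection and $g'$ records the modified $H$-bundle. Stratify $Z$ by the position of $L$:
$$Z_1:\ L\not\subset\mathcal F^\perp,\qquad Z_0:\ L\subset\mathcal F^\perp,\ L\not\subset\mathcal F,\qquad Z_{-1}:\ L\subset \mathcal F .$$
Here $Z_1$ is open and $Z_{-1}$ is closed. Excision gives a filtration whose subobject is the contribution of $Z_1$.

Locally on the three strata, we can choose the pair with $v\in\mathcal F$, with $u,v\in\mathcal F^\perp$, and with $u\in\mathcal F$, respectively. So on $Z_i$ the subbundle $\mathcal F$ extends across $x$ to an isotropic subbundle $\mathcal F'\subset\mathcal E'$ of degree $\deg\mathcal F-i$. The induced modification of $M$-bundles lies in the Hecke stack $\mathrm{Hck}_i$ defining $T_{V_i}$. Recording $(\mathcal E',\mathcal F')$ and this modification gives a map
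$$f_i:Z_i\longrightarrow\mathrm{Bun}_P\times_{\mathrm{Bun}_M}\mathrm{Hck}_i .$$

Seen from $\mathcal E'$, the modification is given by the line $L'$ spanned by $\xi v$. It can be any isotropic line in position $-i$ relative to $\mathcal F'$. For $i=1,0,-1$, the map $f_i$ remembers the image of $L'$ in $\mathcal F'$, in $\mathcal F'^\perp/\mathcal F'$, and in $\mathcal E'/\mathcal F'^\perp$, respectively. These images vary in flag varieties of dimension $d_i$, and $f_i$ is a bundle of affine spaces of dimension $a_i$, where
$$(d_1,d_0,d_{-1})=(n-1,\ 2m-1,\ n-1),\qquad (a_1,a_0,a_{-1})=(0,\ n,\ n+2m).$$
On $Z_i$, the sheaf $g'^*Y$ is pulled back from the factor $\mathrm{Bun}_P$ of the target of $f_i$. By the projection formula and base change, $Z_i$ contributes
$$T_{V_i}\mathrm{CT}(Y)\langle d-2a_i-d_i\rangle=T_{V_i}\mathrm{CT}(Y)\langle ic\rangle .$$
The proof for $V^\vee$ is identical. ∎

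**Lemma 3.** *Let $r$ be the Jacquet functor along $P$, twisted by a suitable fixed real power of the modulus character $\delta_P$. Then $j_M^*\mathrm{CT}_0(Y)=r(j^*Y)$, naturally in $Y$. For a representation $X$ of $H(F)$,*
$$\mathrm{CT}_0(j_!X)=j_{M!}r(X),\qquad \mathrm{CT}_k(j_!X)=0\quad(k>0).$$

*Proof.* Since $H^1(\mathcal O)=0$ on the curve, the preimage under $\mathfrak q$ of $[*/M(F)]$ is $[*/P(F)]$. There $\mathfrak q$ is cohomologically smooth of dimension zero, and its dualizing sheaf is a power of $\delta_P$ ([HI]; see [HHS, §2.1]). Up to this twist, $\mathfrak q_!$ is left adjoint to inflation, so it takes coinvariants under the unipotent radical. This gives the first assertion.

A subbundle of a trivial bundle has degree at most zero. In degree zero it comes from an $F$-subspace, and then the associated $M$-bundle is trivial. This gives the other assertions. ∎

**Passage to $\Lambda$-coefficients.** Let $X$ be an irreducible representation of $H(F)$ with an admissible model $X_O$, where $O$ is the ring of integers of a finite extension of $\mathbb Q_\ell(\sqrt p)$. We may take $X_O$ finitely generated. We need Lemmas 2 and 3 only on the full subcategory $\mathcal C\subset\mathcal D(H)$ of objects obtained from $j_!X$ by repeatedly applying $T_V$ and $T_{V^\vee}$.

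Each $Y\in\mathcal C$ comes with a ULA model $Y_O$. Define
$$\mathrm{CT}(Y)=\Big(\varprojlim_\nu\mathrm{CT}(Y_O/\ell^\nu)\Big)\otimes_O\Lambda,$$
with derived quotients and the limit taken in $D_{\rm lis}(\mathrm{Bun}_M,O)$. Hecke operators and $j_M^*$ commute with limits. ULA objects are $\ell$-adically complete, because their stalks have perfect invariants under open pro-$p$ subgroups. Jacquet functors preserve admissibility over $O$ [DHKM, §1]. Hence both lemmas pass to the limit.

This construction is a $\Lambda$-linear functor on $\mathcal C$, because $\operatorname{Hom}(Y_O,Y'_O)\otimes\Lambda=\operatorname{Hom}(Y,Y')$. To see this equality, reduce by adjunction to $Y=j_!X$. Then $j^*Y'_O$ is bounded below, and $X_O$ has a resolution by finitely generated projectives, by noetherianity [DHKM, §1].

## 4. A multiplicity space of rank two

Keep $X$ and $\mathcal C$ as above. Suppose that the central character $\omega$ of $X$ has finite order, that $\rho$ is irreducible and $\omega$-symplectic, and that
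$$V\circ\varphi_X^{\rm FS}=\rho\oplus\rho\oplus\varphi',\qquad \rho|\cdot|^s\not\subset\varphi'\ \text{ for all }s\in\mathbb R. \tag{1}$$
Put $\mathcal X=j_!X$ and $\mathcal Y=T_{\operatorname{End}V}\mathcal X=T_VT_{V^\vee}\mathcal X$.

**Lemma 4.** *There are a morphism $\eta:\mathcal X\to\mathcal Y$ and an element $\gamma\in W$ of nonzero degree, with $\rho(\gamma)=1$, having the following property.*

*Let $\Psi$ be a $\Lambda$-linear functor from $\mathcal C$ to vector spaces. Suppose every irreducible $W$-subquotient of $K=\Psi(T_V\mathcal X)$ has the form $\rho|\cdot|^s$ with $s$ real. Then all these subquotients are $\rho$, the element $\gamma$ acts unipotently on $K$, and*
$$\ker\Psi(T_V\eta)=K^\gamma .$$

*Proof.* Apply Lemma 1 to $\mathcal X$ with $\nu=1$, obtaining $R$ and $\mathcal A$. The similitude of each $w\in W$ is an invariant function on $Z^1$. So $W$ acts on $V\otimes R$ with similitude character exactly $\omega$.

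Two irreducible continuous representations of $W$ have a nonsplit extension only if they are isomorphic or differ by $|\cdot|^{\pm1}$. By (1), the simple module $\rho$ is therefore alone in its block of $\mathcal A$. Let $e$ be the central idempotent of this block. The adjoint involution $w\mapsto\omega(w)w^{-1}$ fixes $e$, since $\rho^\vee\otimes\omega\cong\rho$. Thus $U=e(V\otimes R)$ is an orthogonal direct summand, of rank $2\dim\rho$.

The monodromy operator on the $W$-module $e\mathcal A$ vanishes, because $\rho\not\cong\rho|\cdot|$. So inertia has finite image in $e\mathcal A$, and a positive power $\gamma$ of a Frobenius element is central in $e\mathcal A$. Since $\det\rho$ has finite order, we may pass to a further power and assume $\rho(\gamma)=1$. Then $\omega(\gamma)=1$ and $e\gamma$ is unipotent. Put
$$t=\log(e\gamma)\in e\mathcal A .$$
This element is central, nilpotent and skew-adjoint.

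The modified action $w\mapsto w\exp(-t\deg w/\deg\gamma)$ on $U$ has finite image and similitude character $\omega$, and all its constituents are $\rho$. For this action we can therefore write $U=\rho\otimes E$, where $E$ is a projective $R$-module of rank two. The alternating form on $U$ is the product of the alternating form on $\rho$ and a perfect *symmetric* form on $E$. Hence $t\in 1\otimes\mathfrak{so}(E)$.

Now $\mathfrak{so}(E)$ is a line bundle whose local generators are automorphisms of $E$. Let $\theta$ be a local generator of $1\otimes\mathfrak{so}(E)$, extended by zero on $U^\perp$. Define $R$-linear maps
$$\begin{aligned}
\eta&:R\to\operatorname{End}V\otimes R, & \eta(1)&=t,\\
\alpha&:V\otimes R\to V\otimes\operatorname{End}V\otimes R, &\alpha(v)&=\theta^{-1}(ev)\otimes\theta,\\
\beta&:V\otimes\operatorname{End}V\otimes R\to V\otimes R, &\beta(v\otimes f)&=f(v).
\end{aligned}$$
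The formula for $\alpha$ does not depend on $\theta$. So $\alpha$ is globally defined and, like $\eta$ and $\beta$, is $\hat H$-equivariant. We have $\beta(v\otimes t)=tv$. Since $t$ is locally a multiple of $\theta$, we also have $\alpha(tv)=ev\otimes t$. Lemma 1 turns these into identities of morphisms out of $T_V\mathcal X$:
$$\beta\circ T_V\eta=t,\qquad \alpha\circ t=T_V\eta\circ e. \tag{2}$$

Finally, $K$ is an $\mathcal A$-module. By (1) and the hypothesis, all its simple subquotients are $\rho$. So $e=1$ on $K$, and $\gamma=\exp t$ is unipotent there. Applying $\Psi$ to (2) gives $\ker\Psi(T_V\eta)=\ker(t|_K)=K^\gamma$. ∎

## 5. Proof of Theorem B

Suppose that $X=\tau\rtimes\pi$ is irreducible and that $\varphi'=\mathrm{std}\circ\varphi^{\rm FS}_\pi$ contains no $\rho|\cdot|^s$. By (F3), condition (1) holds. The supercuspidals $\tau$ and $\pi$ have central characters of finite order, so they have admissible integral models [Vig, II.4]. Hence so does $X$, and §§3–4 apply.

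By the Bernstein–Zelevinsky geometric lemma, the normalized Jacquet module of $X$ has length two. Its constituents are $\sigma=\tau\boxtimes\pi$ and $(\tau^\vee\otimes\omega\circ\det)\boxtimes\pi\cong\sigma$. We will show that it is $\sigma\oplus\sigma$. Frobenius reciprocity then gives $\dim\operatorname{End}(X)=2$, a contradiction.

Put $B_0=j_{M!}r(X)$. Since $\delta_P$ is a power of $|\det|$ on $\mathrm{GL}_n$, both constituents of $r(X)$ have parameter $(\rho|\cdot|^{s_0},\varphi_\pi^{\rm FS})$ for one real number $s_0$. The maximal ideal $\mathfrak n\subset\mathcal Z_M$ of this parameter acts nilpotently on $B_0$.

**Step 1: applying Lemma 4.** The unramified twists of $\rho$ form a connected component of $\mathrm{Par}_{\mathrm{GL}_n}$, which is a $\mathbb G_m$-gerbe over a one-dimensional torus ([FS, §X.2]; see also [AL]). On this component the bundle $\operatorname{End}V_1$ descends to the torus, so it is free of rank $n^2$ once we forget the $W$-action. Also, $\gamma$ acts on $V_1$ there as multiplication by a function $z_\gamma$, since $\rho(\gamma)=1$.

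Let $\varepsilon\in\mathcal Z_M$ be the idempotent defined by this component. Define a cohomological functor from $\mathcal D(M)$ to smooth representations of $M(F)$ by
$$\Phi(B)=H^{-c}\big(j_M^*T_{V_1^\vee}\,\varepsilon B\big).$$
A trivialization of $\operatorname{End}V_1$ gives a natural $\mathcal Z_M$-linear isomorphism
$$\Phi(T_{V_1}B\langle c\rangle)\cong\big(\varepsilon H^0(j_M^*B)\big)^{\oplus n^2}. \tag{3}$$

Take $\Psi=\Phi\circ\mathrm{CT}_1$. By Lemmas 2 and 3,
$$K=\Psi(T_V\mathcal X)=\Phi(T_{V_1}B_0\langle c\rangle)\cong r(X)^{\oplus n^2}.$$
Lemma 1, applied to $B_0$ and $V_1$, shows that the irreducible $W$-subquotients of $K$ are real twists of $\rho$. So Lemma 4 applies.

By naturality in Lemma 2, the map $\Psi(T_V\eta)$ is a composite of $\mathcal Z_M[W]$-linear maps
$$K\xrightarrow{\ f\ }\Phi\big(T_{V_1}\mathrm{CT}_0(\mathcal Y)\langle c\rangle\big)\xrightarrow{\ \iota\ }\Phi\big(\mathrm{CT}_1(T_V\mathcal Y)\big).$$
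Here $f$ is induced by $\eta$, and $\iota$ by the first step of the filtration. Lemma 4 says that $\ker(\iota f)=K^\gamma$. This space is nonzero, because $\gamma$ is unipotent on $K$.

**Step 2: $\ker(\iota f)=\ker f$.** Applying Lemma 2 twice, together with Lemma 3, gives
$$\mathrm{CT}_2(\mathcal Y)=T_{V_1}T_{V_{-1}^\vee}B_0\langle2c\rangle .$$
Since $\operatorname{End}V_{-1}\cong\operatorname{End}V_1$, the last graded piece of $\mathrm{CT}_1(T_V\mathcal Y)$ is
$$B'=T_{V_{-1}}\mathrm{CT}_2(\mathcal Y)\langle-c\rangle\cong\big(T_{V_1}B_0\langle c\rangle\big)^{\oplus n^2}.$$
As $r(X)$ sits in cohomological degree zero, (3) gives $\Phi(B'[-1])=0$. The long exact sequences of the filtration now show that $\ker\iota$ is a quotient of the $\mathcal Z_M[W]$-module
$$\Phi\big(T_{V_0}\mathrm{CT}_1(\mathcal Y)[-1]\big).$$

We separate this module from $K$ by an Eichler–Shimura relation, as in [Kos]. Since $\varphi'$ is semisimple and does not contain $\rho$, there is $a\in\Lambda[W]$ acting as $1$ on $\rho$ and as $0$ on $\varphi'$. Let $\chi\in\mathcal Z_M[y]$ be the characteristic polynomial of $a$ on the vector bundle $V_0$. By Cayley–Hamilton and (F2), the element $\chi(a)$ kills $T_{V_0}B$ for every $B$. Hence it kills $\ker\iota$.

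On the other hand, $\chi\equiv y^{2m}\pmod{\mathfrak n}$, and both $\mathfrak n$ and $a-1$ act nilpotently on $K$. So $\chi(a)$ is unipotent on $K$. The module $\ker(\iota f)/\ker f$ is a subquotient of $K$ and embeds in $\ker\iota$. It is therefore zero.

**Step 3: $\gamma$ acts trivially on $K$.** By (3) and Lemma 3, the map $f$ is a direct sum of $n^2$ copies of the map obtained by applying the exact functor $\varepsilon r$ to
$$H^0(j^*\eta):X\longrightarrow H^0(j^*\mathcal Y).$$
Since $X$ is irreducible, this map is zero or injective. Hence $f$ is zero or injective. But $\ker f=K^\gamma\neq0$ by Steps 1 and 2. So $f=0$ and $K^\gamma=K$.

**Step 4: the Jacquet module splits.** On $K$, the element $\gamma$ acts as $z_\gamma$ times a nonzero constant coming from the Tate twist. So $z_\gamma$ acts on $r(X)$ by a scalar, and so does $z_\gamma^n=\det(\gamma|V_1)$.

Let $b\in F^\times\subset\mathrm{GL}_n(F)$ correspond to $\gamma$ under class field theory. It has nonzero valuation. By (F3), the function $\det(\gamma|V_1)$ and the central element $b$ act in the same way on every irreducible representation of $M(F)$. They therefore define the same element of the Bernstein centre. Thus $b$ acts on $r(X)$ by a scalar.

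The centre of $H(F)$ also acts by scalars. Together with $b$, it generates a cocompact subgroup of the centre of $M(F)$. So the centre of $M(F)$ acts semisimply on $r(X)$, and hence by a character. Supercuspidal representations are projective among smooth representations with a fixed central character. The normalized Jacquet module is therefore $\sigma\oplus\sigma$, as required. ∎

## 6. Proof of Theorem A

Put $J=\mathrm{GU}_2(D)$. We use the following properties of the classical correspondences.

**(G1)** They are compatible with twists, and $\mathrm{sim}\circ\varphi_\pi$ is the central character of $\pi$. A representation is essentially square-integrable exactly when its parameter is discrete. A discrete parameter has a nonempty packet on both groups [GT, GTa, Main Theorems].

**(G2)** A parameter $\varphi$ is determined by $\mathrm{std}\circ\varphi$ and $\mathrm{sim}\circ\varphi$. If $\varphi$ is discrete, then $\mathrm{std}\circ\varphi$ is irreducible, or is the sum of two distinct irreducible two-dimensional representations with determinant $\mathrm{sim}\circ\varphi$ [GT, Lemmas 6.1 and 6.2].

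**(G3)** The map $\pi\mapsto\varphi_\pi^{\rm ss}$ is compatible with parabolic induction. This is read off from the explicit parameters of non-supercuspidal representations in [GT2] and [GTa, §7].

**(G4)** Let $\pi$ be supercuspidal with central character $\omega$, and put $\phi=\mathrm{std}\circ\varphi_\pi$. Let $\tau$ be a supercuspidal representation of $\mathrm{GL}_n(F)$ with parameter $\rho$. Up to a nonzero constant, the Plancherel measure $\mu(s,\tau\boxtimes\pi)$ equals
$$\gamma(s,\phi^\vee\otimes\rho,\psi)\,\gamma(-s,\phi\otimes\rho^\vee,\bar\psi)\,\gamma(2s,\mathrm{Sym}^2\rho\otimes\omega^{-1},\psi)\,\gamma(-2s,\mathrm{Sym}^2\rho^\vee\otimes\omega,\bar\psi).$$
This is part (vi) of the Main Theorems of [GT] and [GTa]. For generic $\pi$, see the comment following the Main Theorem of [GT].

### 6.1. Supercuspidal parameters

Let $\pi$ be supercuspidal with $\varphi_\pi$ trivial on $\mathrm{SL}_2$. After an unramified twist, its central character $\omega$ has finite order. By (G2), $\phi=\bigoplus_i\rho_i$, where the $\rho_i$ are distinct, irreducible and $\omega$-symplectic. Their determinants have finite order, so they have finite image. Let $\tau_i$ correspond to $\rho_i$.

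Take $\rho=\rho_i$ in (G4). At $s=0$, the $\gamma$-factor of a representation with finite image is regular, and it vanishes if that representation contains the trivial one. Hence $\mu(0,\tau_i\boxtimes\pi)=0$. By Harish-Chandra's criterion [Sil, §5.4.2], induction of a unitary supercuspidal representation from a maximal parabolic is irreducible when the Plancherel measure vanishes. So $\tau_i\rtimes\pi$ is irreducible.

By Theorem B, $\mathrm{std}\circ\varphi_\pi^{\rm FS}$ contains $\rho_i|\cdot|^{s_i}$ for some real $s_i$. No real twists of distinct $\rho_i$ are isomorphic, so counting dimensions gives
$$\mathrm{std}\circ\varphi^{\rm FS}_\pi=\bigoplus_i\rho_i|\cdot|^{s_i}.$$
By (F3), $\varphi_\pi^{\rm FS}$ has similitude character $\omega$. The sum is thus invariant under $(-)^\vee\otimes\omega$, which forces every $s_i=0$. By (G2), $\varphi_\pi^{\rm FS}=\varphi_\pi$.

### 6.2. Non-supercuspidal representations

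The proper Levi subgroups of $\mathrm{GSp}_4$ and $J$ are products of $\mathrm{GL}_1$, $\mathrm{GL}_2$ and $D^\times$. Compatibility for these groups holds by (F3) and [HKW, Theorem 1.0.3]. So (F3) and (G3) prove Theorem A for every non-supercuspidal $\pi$.

### 6.3. The remaining supercuspidal representations

It remains to treat discrete parameters $\varphi$ that are nontrivial on $\mathrm{SL}_2$. We may assume that the similitude character is unitary.

The packet $\Pi_\varphi(\mathrm{GSp}_4)$ has a generic member $\pi_0$ [GT, Main Theorem (vii)], and $\pi_0$ is not supercuspidal. Indeed, $\mathrm{std}\circ\varphi$ has a summand $\rho\boxtimes\mathrm{Sym}^k$ with $k\geq1$. If $\tau$ corresponds to $\rho^\vee$, then $L(s,\pi_0\times\tau)$ has a pole at $s=-k/2$ [GT, Main Theorem (v)]. For unitary generic supercuspidal data, all poles lie on $\operatorname{Re}s=0$ [Sh, Proposition 7.3].

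So Theorem A holds for $\pi_0$ by §6.2, and the next lemma completes the proof. Its argument is a variant of Hamann's that needs no normalization of transfer factors.

**Lemma 5.** *For discrete $\varphi$, all members of $\Pi_\varphi(\mathrm{GSp}_4)\cup\Pi_\varphi(J)$ have the same Fargues–Scholze parameter.*

*Proof.* Write $\Theta$ for Harish-Chandra characters. We use two published results.

First, take the basic local Shimura datum on $J$ with the Siegel cocharacter. Its $\sigma$-centralizer is $\mathrm{GSp}_4$. To an irreducible representation $\pi$ of $\mathrm{GSp}_4(F)$, [HKW] attaches a virtual representation $\mathrm{Mant}(\pi)$ of $J(F)$ of finite length. It is the Euler characteristic of a stalk of a Hecke operator applied to a pushforward of $\pi$. Its constituents therefore have parameter $\varphi^{\rm FS}_\pi$, by (F2) and [FS, §IX.7.1]. For strongly regular elliptic $g\in J(F)$ with centralizer $T$, [HKW, Theorem 6.5.2] gives, with a fixed sign,
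$$\Theta_{\mathrm{Mant}(\pi)}(g)=\pm\sum_\lambda\Theta_\pi(g_\lambda). \tag{4}$$
Here $\lambda\in X_*(T)$ runs over the four weights of $\mathrm{std}$. The element $g_\lambda\in\mathrm{GSp}_4(F)$ is the stable conjugate of $g$ whose invariant in $X_*(T)_{\mathrm{Gal}(\bar F/F)}$ is the class of $\lambda$.

Second, let $S$ and $S_J$ be the sums of the characters in the two packets. By [CG, Main Theorem and Proposition 11.1], $S$ is stable, and $S_J=-S$ on corresponding elements. If $\Pi_\varphi(\mathrm{GSp}_4)$ is not a singleton, it is a pair $\{\pi^+,\pi^-\}$. Then $\Theta_{\pi^+}-\Theta_{\pi^-}$ is a transfer from the endoscopic group attached to $\kappa=\mathrm{diag}(1,-1,-1,1)$.

For a fixed related element $h$ of this endoscopic group, the transfer factor $\Delta(h,g_\lambda)$ is proportional, as a function of $\lambda$, to $\lambda(\kappa_h)$ [LS]. Here $\kappa_h\in\hat T$ is conjugate to $\kappa$. Since $\sum_\lambda\lambda(\kappa_h)=\operatorname{tr}\kappa=0$, the difference $\Theta_{\pi^+}-\Theta_{\pi^-}$ contributes zero to the sum in (4). Thus every $\pi\in\Pi_\varphi(\mathrm{GSp}_4)$ satisfies
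$$\Theta_{\mathrm{Mant}(\pi)}=\pm\frac{4}{|\Pi_\varphi(\mathrm{GSp}_4)|}\,S_J$$
on the strongly regular elliptic set.

Let $\pi'\in\Pi_\varphi(J)$, and let $f$ be a pseudo-coefficient of $\pi'$ [Kaz]. Its regular orbital integrals vanish off the elliptic set. It has trace $1$ on $\pi'$ and trace $0$ on every other standard module with the same central character. By the Weyl integration formula, $f$ has nonzero trace on $\mathrm{Mant}(\pi)$, and hence on some constituent $\pi''$.

So $\pi'$ occurs in the expansion of $\pi''$ in standard modules, and these two representations have the same supercuspidal support. By (F3),
$$\varphi_{\pi'}^{\rm FS}=\varphi_{\pi''}^{\rm FS}=\varphi_\pi^{\rm FS}.$$
Since $\pi$ and $\pi'$ were arbitrary, this proves the lemma and Theorem A. ∎
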